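\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{con}{Conjecture}[section]
\newcommand{\tX}{\widetilde X}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Bounded plurisubharmonic functions on coverings of projective
varieties: a factorization theorem and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tX$ be an infinite Galois covering of a compact K\"ahler manifold. We show
that if one bounded plurisubharmonic function on $\tX$ has nonzero
Monge-Amp\`ere measure, then $\tX$ carries a negative plurisubharmonic function
tending to zero in measure at infinity. The dimension and the Galois group are
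arbitrary. We show that the hypothesis is additive in fibrations, and we
determine when it fails for nonamenable coverings of surfaces. We deduce a form
of the Shafarevich conjecture for classes of higher dimensional varieties whose
fundamental groups need not be linear.
\end{abstract}

\section{Introduction}

An equivariant pluriharmonic map from the universal cover of a smooth projective
variety to a symmetric space or a building pulls convex functions back to
plurisubharmonic (psh) functions. Katzarkov \cite{Ka} proposed to use the maps
of Gromov and Schoen \cite{GS} in this way to attack the Shafarevich conjecture.
This program led to the following result \cite[Theorem 1]{EKPR}.

\begin{theo}[Eyssidieux-Katzarkov-Pantev-Ramachandran]\label{ekpr}
Let $X$ be a smooth projective variety and let
$\rho:\pi_1(X)\to GL(r,\mathbb C)$ be a representation. Then $\ker\rho$ contains
a normal subgroup $N$ of $\pi_1(X)$ such that the covering of $X$ with
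fundamental group $N$ is holomorphically convex.
\end{theo}

For general groups the conjecture is false \cite{O1}, \cite{O2}. The universal
cover of the surface in \cite{O1} contains an infinite connected chain of compact
curves, and every psh function is constant on this chain. A statement for
nonlinear groups must therefore allow an exceptional set. It is also desirable to
have a source of psh functions other than representations, since an infinite
projective group may have no nontrivial linear representation \cite{HW}.

The aim of this paper is to obtain such functions from the Monge-Amp\`ere
equation. The ideas closest to ours are Napier's convexity with respect to a
positive line bundle \cite{Na}, and the suggestion of Bogomolov and de Oliveira
\cite{BO} that a large part of the universal cover remains convex.

\begin{defi}
A complex manifold of dimension $n\ge1$ is called parabolic if $(dd^cv)^n=0$ for
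every bounded psh function $v$ on it.
\end{defi}

For open Riemann surfaces this is the classical notion. Our main theorem is the
following.

\begin{theo}\label{main}
Let $\tX$ be a Galois covering of a compact K\"ahler manifold, with infinite
Galois group $\Gamma$. Then
\begin{itemize}
\item[{\bf A.}] either $\tX$ is parabolic, or
\item[{\bf B.}] there is a psh function $h$ on $\tX$ with $-1\le h<0$ such that
$h\circ\gamma\to0$ in $L^1_{loc}(\tX)$ as $\gamma\to\infty$ in $\Gamma$.
\end{itemize}
\end{theo}

When {\bf B} holds we call $\tX$ {\it hyperconvex in measure}. The function
$u=-\log(-h)$ is then a {\it psh exhaustion in measure}: it is psh and
nonnegative, and for every compact set $K$ and every $c$
\[
{\rm vol}\{x\in K:\ u(\gamma x)\le c\}\longrightarrow0
\qquad(\gamma\to\infty).
\]
Theorem \ref{main} is an analogue of Siegel's theorem that a bounded domain with
compact quotient is a domain of holomorphy. Here the bounded coordinates are
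replaced by a single bounded psh function, with no continuity assumption.

To use the theorem one has to exclude case {\bf A}. We show that nonparabolicity
passes from the base and the fibers of a fibration to its total space. For fibers
of dimension one, a theorem of Varopoulos \cite{VSC} says that a Galois covering
of a compact Riemann surface is parabolic exactly when its group is virtually
$\mathbb Z^k$ with $0\le k\le2$. For fibers of dimension two we prove a
factorization theorem.

\bigskip\noindent
{\bf Theorem 5.1} {\it Let $\tX$ be a Galois covering of a smooth projective
surface $X$, with nonamenable group $\Gamma$. Then $\tX$ is parabolic if and only
if $X$ fibers over a curve in such a way that the fundamental group of the
general fiber maps onto a subgroup of $\Gamma$ which is virtually $\mathbb Z^k$,
$0\le k\le2$.}

\bigskip

For a quotient $Q$ of $\pi_1(X)$ let $d(Q)$ denote the dimension of the
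corresponding Shafarevich variety of Koll\'ar \cite{Ko} and Campana \cite{Ca}.
The two applications are the following.

\bigskip\noindent
{\bf Theorem 6.1} {\it Let $\tX$ be a Galois covering of a smooth projective
variety, with infinite group $\Gamma$. Suppose that there are normal subgroups
$\Gamma=N_0\supset N_1\supset\dots\supset N_r=1$ of $\Gamma$ such that, for each
$i$,
\begin{itemize}
\item[1)] $N_{i-1}/N_i$ has no infinite amenable normal subgroup;
\item[2)] $d(\Gamma/N_i)\le d(\Gamma/N_{i-1})+2$.
\end{itemize}
Then $\tX$ is hyperconvex in measure.}

\bigskip\noindent
{\bf Theorem 6.2} {\it Let $X$ be a smooth projective variety of dimension $n$
with generically large fundamental group. Suppose that there is a representation
$\rho:\pi_1(X)\to GL(r,\mathbb C)$ such that $d({\rm im}\,\rho)\ge n-2$ and
$\ker\rho$ has no infinite amenable normal subgroup. Then the universal cover of
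$X$ has a psh exhaustion in measure.}

\bigskip

These results fall short of a theorem for all groups. In particular, we do not
know how to remove condition 2) from Theorem 6.1.

Section 2 collects the facts on extremal functions that we need, and section 3
proves the main theorem. Fibrations are treated in section 4 and the
factorization theorem in section 5. Section 6 contains the applications to the
Shafarevich conjecture.

\section{Extremal functions: basic facts}

We use freely the Bedford-Taylor calculus \cite{BT1}, \cite{BT2} for bounded
quasi-psh functions. This includes the Chern-Levine-Nirenberg inequalities,
convergence in capacity and weak continuity along monotone sequences, plurifine
locality, and integration by parts with compact supports. We also use the weak
Harnack inequality. On a connected K\"ahler manifold it gives, for nonempty
compact sets $K,K'$, a constant $C$ such that
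\begin{equation}\label{harnack}
\int_K y\le C\inf_{K'}y
\end{equation}
for every superharmonic function $y\ge0$. It applies whenever $-y$ is psh.

\begin{defi}
A K\"ahler manifold $(M,\omega)$ is called admissible if it has a smooth
exhaustion function $\varrho$ such that $d\varrho$ and $dd^c\varrho$ are bounded.
\end{defi}

Galois coverings of compact K\"ahler manifolds are admissible: one smooths the
word length by an equivariant partition of unity.

Let $M$ be admissible of dimension $n$, and let $B\Subset M$ be open and
nonempty. For $0\le\eps\le1$ let $\PP_\eps$ be the set of $\eps\omega$-psh
functions with values in $[-1,0]$. Following the compact case \cite{GZ} we put
\[
h_\eps=\sup\{v\in\PP_\eps:\ v|_B=-1\},\qquad w_\eps=-h_\eps,\qquad
\beta_\eps=\eps\omega+dd^ch_\eps,
\]
and $m_\eps=\int_{\overline B}\beta_\eps^n$. We write $h=h_0$ and $w=w_0$, and we
call $h$ the extremal function of $B$. These functions have the following
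properties.

\begin{itemize}
\item[a)] Since $B$ is open, $h_\eps\in\PP_\eps$. The functions $h_\eps$ decrease
to $h$ as $\eps$ decreases to $0$.
\item[b)] For $\eps>0$ the function $h_\eps$ has compact support. Indeed, let
$\theta:\mathbb R\to[-1,0]$ be smooth, equal to $-1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$. Then $\theta(\varrho/L)$ is a competitor for large $L$.
\item[c)] By balayage on small balls, $\beta_\eps^n$ vanishes on the open set
$\{w_\eps>0\}\setminus\overline B$.
\item[d)] The masses $m_\eps$ are bounded. If $M$ is parabolic then $m_\eps\to0$,
because $\beta_\eps^n\to(dd^ch)^n=0$ weakly.
\end{itemize}

\begin{lemma}\label{comp}
Let $g\in\PP_\eps$ have compact support and let $0<\delta\le1$. Let $v$ be
$\eps\omega$-psh near $\supp g$, with values in $[-1,0]$. Then
\[
\delta^n\int_{\{g<-2\delta\}}(\eps\omega+dd^cv)^n\le
\int_{\{g<-\delta\}}(\eps\omega+dd^cg)^n .
\]
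The right hand side is also an upper bound for
$\int_{\{g<-\delta\}}(\eps\omega)^n$.
\end{lemma}

\noindent{\bf Proof.} This is the comparison principle. Put
$g'=\max(g,\delta v-\delta)$ and $U=\{g<\delta v-\delta\}$, so that
$\{g<-2\delta\}\subset U\subset\{g<-\delta\}$. Since $g'-g$ has compact support,
the difference of the Monge-Amp\`ere measures of $g'$ and $g$ has total mass
zero. Outside $U$ the measure of $g'$ is at least that of $g$. On $U$ it equals
$(\eps\omega+\delta\,dd^cv)^n$. Hence
\[
\int_U(\eps\omega+\delta\,dd^cv)^n\le\int_U(\eps\omega+dd^cg)^n .
\]
This gives the first assertion. The second follows by taking $v=0$.
\hfill$\Box$

\medskip

Apply the lemma to $g=h_\eps$ and to the average of $v_1,\dots,v_n\in\PP_\eps$.
By c) we obtain, for $\eps>0$,
\begin{equation}\label{mixed}
\int_{\{w_\eps>2\delta\}}\ \bigwedge_{i=1}^n(\eps\omega+dd^cv_i)\le
(n/\delta)^n\,m_\eps ,
\end{equation}
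\begin{equation}\label{volume}
\int_{\{w_\eps>0\}}\omega^n\le m_\eps\,\eps^{-n}.
\end{equation}

For a closed positive current $S=dd^cv_1\wedge\dots\wedge dd^cv_{n-1}$ with
$v_i\in\PP_0$, we write
\[
\langle f,f'\rangle=\int_Mdf\wedge d^cf'\wedge S,\qquad
\|f\|_A^2=\int_Adf\wedge d^cf\wedge S,\qquad\|f\|=\|f\|_M.
\]
Here $f$ and $f'$ are locally differences of bounded psh functions.

\begin{lemma}\label{hardy}
If $f$ has compact support and $v\in\PP_0$, then
$\int f^2\,dd^cv\wedge S\le5\|f\|^2$.
\end{lemma}

\noindent{\bf Proof.} Replace $v$ by $v+1$ and put
$J^2=\int f^2dv\wedge d^cv\wedge S$. Then
\begin{align*}
\int f^2dd^cv\wedge S+2J^2&\le\int f^2dd^c(v^2+v)\wedge S\\
&=-2\int f(2v+1)\,df\wedge d^cv\wedge S\\
&\le6\|f\|J\le5\|f\|^2+2J^2 .
\end{align*}
\hfill$\Box$

\section{The main theorem and its proof}

We first show that $h$ tends to zero at infinity in the Monge-Amp\`ere capacity
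of $M$. This requires neither a group action nor pseudoconvexity. Exchanging one
factor at a time in a mixed energy is a familiar device in Cegrell's theory
\cite{Ce}, where a psh exhaustion is given in advance. Here we have only the
functions $h_\eps$, and each of them may carry a definite amount of energy far
from $B$. We remove this energy by averaging over many values of $\eps$.

\begin{theo}\label{tight}
Let $M$ be admissible. For all $\delta,\eta>0$ there is a compact set
$K\subset M$ such that
\[
\int_{\{w>\delta\}\setminus K}dd^cv_1\wedge\dots\wedge dd^cv_n\le\eta
\qquad\mbox{for all }v_1,\dots,v_n\in\PP_0 .
\]
\end{theo}

\noindent{\bf Proof.} Let $(T_k)$ be the assertion restricted to
$v_{k+1}=\dots=v_n=h$. Property c) gives $(T_0)$. Assume $(T_k)$ for some $k<n$,
and let $S$ run through the currents
\[
S=(dd^ch)^{n-1-k}\wedge dd^cv_1\wedge\dots\wedge dd^cv_k .
\]
We know the assertion for the measures $dd^ch\wedge S$, and we must prove it for
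the measures $dd^cv\wedge S$ with $v\in\PP_0$.

Fix $\delta\in(0,1)$. Choose a smooth convex function $\chi$ which vanishes on
$(-\infty,\delta/2]$ and is positive elsewhere. Put $\phi_\eps=\chi(w_\eps)$ and
$\phi=\chi(w)$, so that $\phi_\eps$ increases to $\phi$. The following three
facts hold uniformly in $S$.

\medskip
(i) {\it For every compact $K$ we have $\|\phi-\phi_\eps\|_K\to0$ as $\eps\to0$.}

Let $f=\phi-\phi_\eps$ and let $\zeta\ge0$ be a smooth function with compact
support. Then
\[
\int\zeta\,df\wedge d^cf\wedge S=-\int\zeta f\,dd^cf\wedge S
+\frac12\int f^2dd^c\zeta\wedge S .
\]
We have $\pm dd^cf\le C\big(2\omega+dd^c(e^h+e^{h_\eps})\big)$. Both integrals on
the right are therefore bounded by integrals of $f$ against products of $dd^c$ of
uniformly bounded local psh functions. They tend to zero uniformly, because
$f\to0$ locally in capacity.

\medskip
(ii) {\it There is a constant $C$ with $\|\phi_\eps\|\le C$ and $\|\phi\|\le C$.}

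Let $\Phi(t)=\int_0^t\chi'^2$. For $\eps>0$ we have
\[
\|\phi_\eps\|^2=\int\Phi(w_\eps)\,dd^ch_\eps\wedge S\le
\int\Phi(w_\eps)\,\beta_\eps\wedge S,
\]
which is bounded by (\ref{mixed}). The bound for $\phi$ follows from (i).

\medskip
(iii) {\it The quantity
$\tau(\eps)=\sup_S\int(\phi-\phi_\eps)\chi'(w)\,dd^ch\wedge S$ tends to zero.}

Outside a large compact set this follows from $(T_k)$. On that compact set it
follows from convergence in capacity.

\medskip
{\it Step 1.} We claim that
\begin{equation}\label{step1}
\|\phi\|^2\le\langle\phi,\phi_\eps\rangle+\tau(\eps).
\end{equation}
Convexity of $\chi$ gives $-dd^c\phi\le\chi'(w)\,dd^ch$. For $0<\eps'<\eps$ the
function $\phi_{\eps'}-\phi_\eps$ has compact support and lies between $0$ and
$\phi-\phi_\eps$. Integrating by parts we get
$\langle\phi,\phi_{\eps'}-\phi_\eps\rangle\le\tau(\eps)$. For each fixed $S$,
facts (i) and (ii) imply $\langle\phi,\phi_{\eps'}\rangle\to\|\phi\|^2$ as
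$\eps'\to0$. This proves (\ref{step1}).

\medskip
{\it Step 2.} We claim that $\sup_S\|\phi\|_{M\setminus K}\to0$ as $K$ exhausts
$M$.

Given $\eta>0$ and a compact set $K_1$, choose successively
$\eps_1,K_2,\eps_2,K_3,\dots$, with $\eps_j$ decreasing and $K_j$ increasing,
such that the functions $\phi_j=\phi_{\eps_j}$ satisfy
\begin{equation}\label{scales}
\tau(\eps_j)\le\eta,\qquad\sup_S\|\phi-\phi_j\|_{K_j}\le\eta,\qquad
\supp\phi_j\subset{\rm int}\,K_{j+1}.
\end{equation}
The sets $A_j=K_{j+1}\setminus K_j$ are disjoint, and
\[
\langle\phi,\phi_j\rangle\le\|\phi\|^2_{K_j}+C\eta+C\|\phi\|_{A_j}.
\]
For every $S$ and $m$ there is $j\le m$ with $\|\phi\|_{A_j}\le C/\sqrt m$.
Using (\ref{step1}) for this $j$ we obtain
\[
\|\phi\|^2_{M\setminus K_m}\le\|\phi\|^2_{M\setminus K_j}\le
(C+1)\eta+C^2/\sqrt m .
\]
The set $K_m$ does not depend on $S$, so the claim follows.

\medskip
{\it Step 3.} Repeat the construction (\ref{scales}), now starting from a set
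$K_1$ with $\sup_S\|\phi\|_{M\setminus K_1}\le\eta$. Then
\[
d\phi_j=d\phi+{\bf 1}_{A_j}\,d\phi_j+e_j,
\]
where the one form $e_j$ has norm at most $2\eta$ with respect to $S$. Consider
the compactly supported function
\[
\psi=\frac1m\sum_{j=m+1}^{2m}\phi_j-\frac1m\sum_{j=1}^m\phi_j .
\]
The terms $d\phi$ cancel in $d\psi$, and the forms ${\bf 1}_{A_j}d\phi_j$ are
mutually orthogonal. Therefore $\|\psi\|\le4\eta+C\sqrt{2/m}$. Outside $K_{m+1}$
we have $\psi\ge\phi_{m+1}$. By Lemma \ref{hardy},
\[
\int_{M\setminus K_{m+1}}\phi_{m+1}^2\,dd^cv\wedge S\le
5\big(4\eta+C\sqrt{2/m}\big)^2 .
\]
The number $\eps_{m+1}$ is chosen after $K_{m+1}$ and can be taken arbitrarily
small. By monotone convergence the same bound holds with $\phi$ in place of
$\phi_{m+1}$. Since $\phi\ge\chi(\delta)>0$ on $\{w>\delta\}$, this proves
$(T_{k+1})$. \hfill$\Box$

\begin{corr}\label{decay}
Let $M$ be connected, admissible and not parabolic. Let $G$ be a group acting
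holomorphically and properly discontinuously on $M$. Then $h<0$, and
$h\circ\gamma\to0$ in $L^1_{loc}(M)$ as $\gamma\to\infty$ in $G$.
\end{corr}

\noindent{\bf Proof.} The maximum principle gives $h<0$. Choose $v\in\PP_0$ and a
compact set $F$ with $\int_F(dd^cv)^n>0$. The function
$v\circ\gamma^{-1}\in\PP_0$ has the same Monge-Amp\`ere mass on $\gamma F$. Given
$\delta>0$, Theorem \ref{tight} therefore shows that
$\gamma F\subset\{w>\delta\}$ for only finitely many $\gamma$. Thus
$\inf_Fw\circ\gamma\to0$, and we conclude by (\ref{harnack}). \hfill$\Box$

\medskip

Theorem \ref{main} is the case $M=\tX$, $G=\Gamma$.

\begin{rem}{\rm
The convergence in Theorem \ref{main} need not be uniform. Let $C$ be a curve of
genus two and $E$ an elliptic curve. Let $X\subset C\times C\times E$ be a smooth
ample surface containing a fiber $\{p\}\times E$. Its universal cover maps to the
bidisc with generic rank two, so it is not parabolic. It also contains a closed
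copy of $\mathbb C$, on which every bounded psh function is constant. The surface
$C\times E$ shows that {\bf B} can fail for a parabolic covering.}
\end{rem}

\section{The case of fibrations}

A bounded psh function on a fiber need not extend to the total space. The next
theorem avoids any extension problem.

\begin{theo}\label{fib}
Let $M$ be admissible and let $\varphi$ be a bounded psh function on $M$. Let
$V\subset M$ be open, and let $f:V\to U\subset\mathbb C^m$ be a holomorphic
submersion whose fibers $M_t$ are closed in $M$ and have dimension $k\ge1$.
Suppose that $\varphi|_V=\varphi_0\circ f$, and put $\mu=(dd^c\varphi_0)^m$. If
$M$ is parabolic, then $M_t$ is parabolic for $\mu$-almost every $t$.
\end{theo}

\noindent{\bf Proof.} We may assume that $\varphi\in\PP_0$. Fix an open set
$B\Subset M$. On $V$ we have the slicing formula
\[
\beta_\eps^k\wedge(dd^c\varphi)^m=\int_U(\beta_\eps|_{M_t})^k\,d\mu(t).
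\]
For smooth potentials this is Fubini's theorem. The general case follows by local
decreasing approximation, first of $\varphi_0$ and then of $h_\eps$. Put
\[
I_\eps(t)=\int_{M_t\cap\{w_\eps>1/4\}}(\beta_\eps|_{M_t})^k .
\]
By (\ref{mixed}) and d), $\int I_\eps\,d\mu\to0$. Along a subsequence we
therefore have $I_\eps(t)\to0$ for almost every $t$.

The restriction of $h_\eps$ to $M_t$ has compact support. If $v$ is any psh
function on $M_t$ with values in $[-1,0]$, Lemma \ref{comp} on $M_t$ gives
\[
4^{-k}\int_{B\cap M_t}(dd^cv)^k\le I_\eps(t).
\]
Hence for almost every $t$ all the measures $(dd^cv)^k$ vanish on $B\cap M_t$. It
remains to let $B$ run through a countable exhaustion of $M$. \hfill$\Box$

\section{A factorization theorem for surfaces}

\begin{theo}\label{fact}
Let $\tX$ be a Galois covering of a smooth projective surface $X$, with
nonamenable group $\Gamma$. Then $\tX$ is parabolic if and only if there is a
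fibration $f:X\to C$ onto a curve such that the image in $\Gamma$ of the
fundamental group of the general fiber is virtually $\mathbb Z^k$, $0\le k\le2$.
\end{theo}

Suppose that such a fibration exists. By the theorem of Varopoulos, bounded psh
functions are constant on the components of the preimages of smooth fibers. Their
Monge-Amp\`ere measures do not charge the remaining fibers, so $\tX$ is
parabolic.

For the rest of this section we assume that $\tX$ is parabolic. Fix a ball
$B\Subset\tX$ and put
\[
a(\gamma)=\min_{\gamma\overline B}w\in(0,1].
\]
The extremal property of $h$ gives $w\ge a(\gamma)\,w\circ\gamma^{-1}$. Hence
$a(\gamma\gamma')\ge a(\gamma)a(\gamma')$.

The first lemma replaces $w$ by a comparable function which is pluriharmonic on a
prescribed distant ball. It rests on the identity $\int(dd^cy)^2=0$, which also
underlies the pluriharmonicity of finite energy harmonic functions \cite{Gr}.

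\begin{lemma}\label{obst}
There is a constant $c>0$ with the following property. Let $B'\Subset\tX$ be
open, and let $a(\gamma^{-1})$ be sufficiently small in terms of $B'$. Then there
is a function $y$, pluriharmonic on $\gamma B'$, such that $-y$ is psh and
$cw\le y\le2w$ on $\tX$.
\end{lemma}

\noindent{\bf Proof.} Fix a ball $B_0\Subset B$ and an open set $B''$ with
$B'\Subset B''\Subset\tX$. Let $h'$ be the extremal function of $\gamma B''$. We
have $-h'\le(w\circ\gamma^{-1})/\inf_{B''}w$. By (\ref{harnack}),
$\int_B|h'|\le C(B'')\,a(\gamma^{-1})$. So we may assume that the set
$A=B_0\cap\{h'\ge-1/2\}$ has at least half the volume of $B_0$.

Fix $\eps>0$. By \cite[Theorem 2]{BK}, on any relatively compact open set the
functions $h_\eps$ and $h'$ are decreasing limits of smooth $2\eps\omega$-psh
functions. Choose such approximations $g\ge h_\eps$ and $g'\ge h'$ on a
neighborhood of $\supp h_\eps\cup\gamma\overline{B'}$. By Dini's lemma we can
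arrange that
\[
g,g'\le1,\qquad g\le-3/4\ \mbox{ on }B_0,\qquad
g'\le-3/4\ \mbox{ on }\gamma B'.
\]
Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-3/4]$ and to
$0$ on $[-1/2,\infty)$. The function
\[
q=\theta(g)\,\big(1-\theta(g')\big)
\]
is smooth and has compact support in $\{w_\eps\ge1/2\}$. It equals $1$ on $A$,
vanishes on $\gamma B'$, and satisfies $0\le q\le2w$.

The form $\Theta=12\eps\omega+dd^c(e^g+e^{g'})$ is bounded below by
\[
\eps\omega+e^{-1}\big(4\eps\omega+dd^cg+dd^cg'+dg\wedge d^cg
+dg'\wedge d^cg'\big).
\]
Hence $\pm dd^cq\le C\Theta$ with an absolute constant $C$. Applying Lemma
\ref{comp} to $h_\eps$ and $v=(e^g+e^{g'})/12-1$, with $\delta=1/5$, we get
\begin{equation}\label{smalldet}
\int|(dd^cq)^2|\le Cm_\eps .
\end{equation}

Since $\Gamma$ is nonamenable, the spectrum of the Laplacian on $\tX$ is bounded
away from zero \cite{Br}. Thus the Dirichlet integral has a minimizer $y_\eps$ on
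$\{y\in W^{1,2}:y\ge q\}$. By the standard theory of the obstacle problem,
$y_\eps$ is positive, superharmonic, and locally in $W^{2,p}$ for all finite $p$.
It is harmonic outside the compact contact set $\{y_\eps=q\}$, and
$dd^cy_\eps=dd^cq$ almost everywhere on that set. In particular $y_\eps$ is
harmonic on $\gamma B'$.

By bounded geometry, $y_\eps$ belongs to $W^{2,2}(\tX)$ and tends to zero at
infinity. The maximum principle then gives $y_\eps\le2w$. Approximating $y_\eps$
in $W^{2,2}$ by functions with compact support, we also get
$\int(dd^cy_\eps)^2=0$.

Let $\lambda_1\ge\lambda_2$ be the eigenvalues of $dd^cy_\eps$. Since
$\lambda_1+\lambda_2\le0$, we have
$(\lambda_1^+)^2\le(\lambda_1\lambda_2)^-$. Outside the contact set
$\lambda_1\lambda_2\le0$. Therefore, by (\ref{smalldet}),
\[
\int(\lambda_1^+)^2\le\int(\lambda_1\lambda_2)^-=
\int(\lambda_1\lambda_2)^+\le Cm_\eps .
\]
The right hand side tends to zero because $\tX$ is parabolic.

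A subsequence of $y_\eps$ thus converges in $L^1_{loc}$ to a superharmonic
function $y$ with $dd^cy\le0$ and $0\le y\le2w$. It is harmonic on $\gamma B'$,
hence pluriharmonic there. Since $y\ge1$ almost everywhere on $A$, inequality
(\ref{harnack}) gives $y\ge c$ on $B$, with $c$ independent of $B'$ and $\gamma$.
The extremal property of $h$ now gives $y\ge cw$. \hfill$\Box$

\begin{lemma}\label{drift}
For every $\kappa>0$ there are $s\in\Gamma$ and a sequence $\gamma_j\in\Gamma$
such that $a(\gamma_j^{-1})\to0$ and $a(\gamma_js)\le\kappa\,a(\gamma_j)$.
\end{lemma}

\noindent{\bf Proof.} The function $\ell=-\log a$ is nonnegative and subadditive.
Let $Z_m$ be the simple random walk for a finite symmetric generating set of
$\Gamma$. By Kesten's theorem \cite{Ke} there is $\sigma>0$ such that
$\mathbb P(Z_m=\gamma)\le e^{-\sigma m}$ for all $m$ and $\gamma$.

Fix $m$, let $D$ be the finite set of possible values of $Z_m$, and put $b=a/2$.
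The functions $w_\eps$ are lower semicontinuous and increase to $w$. Hence there
is $\eps_0>0$ such that $w_{\eps_0}\ge b(\gamma)$ on $\gamma B$ for every
$\gamma\in D$.

Suppose that $w_\eps\ge t>0$ on $\alpha B$, where $\alpha\in\Gamma$ and
$\eps\le t\eps_0$. Then $\max(h_\eps/t,-1)$ belongs to $\PP_{\eps_0}$ and equals
$-1$ on $\alpha B$. It is therefore at most $h_{\eps_0}\circ\alpha^{-1}$, and so
$w_\eps\ge t\,b(\gamma)$ on $\alpha\gamma B$ for $\gamma\in D$. By induction, if
$\alpha_1,\dots,\alpha_k\in D$ and $\prod b(\alpha_i)\ge T$, then
$w_{T\eps_0}>0$ on $\alpha_1\cdots\alpha_kB$. By (\ref{volume}), at most
$C(T\eps_0)^{-2}$ elements of $\Gamma$ are products of this kind.

Take $T=\exp\big(-k(\mathbb E\,\ell(Z_m)+1)\big)$ and let $k\to\infty$. By the
law of large numbers, $Z_{mk}$ is such a product with probability tending to one.
Comparing with Kesten's bound we obtain
\[
2\big(\mathbb E\,\ell(Z_m)+1\big)\ge\sigma m .
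\]
By the subadditive ergodic theorem, $\ell(Z_m)/m$ converges almost surely and in
mean to a constant $\lambda>0$. Since $Z_m^{-1}$ has the same law as $Z_m$, we
also have $\ell(Z_m^{-1})\to\infty$ in probability.

Choose $r$ with $e^{-\lambda r/4}\le\kappa$. The increment
$\ell(Z_{m+r})-\ell(Z_m)$ is at most $Cr$, and its expectation is at least
$\lambda r/2$ for infinitely many $m$. For these $m$ it is at least $\lambda r/4$
with probability at least $\lambda/4C$. We can therefore choose values
$\gamma_j$ of $Z_m$ and $\gamma_js_j$ of $Z_{m+r}$ satisfying both requirements.
The elements $s_j$ have length at most $r$, so they are constant along a
subsequence. \hfill$\Box$

\medskip

We need two more known results. The first is Stein's theorem on complex bases
\cite{St}. Let $g$ be a nonconstant holomorphic function on a connected complex
manifold. Then there is a holomorphic surjection $p$ onto a Riemann surface,
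unique up to isomorphism, such that the holomorphic functions $g'$ with
$dg\wedge dg'=0$ are exactly those which factor through $p$.

The second is the theorem of Corlette and Simpson \cite{CS}. A Zariski dense
representation in $SL(2,\mathbb C)$ of the fundamental group of a smooth
projective variety either factors projectively through an orbicurve, or is pulled
back from a tautological representation on a polydisc Shimura stack. In the
second case the actions on the factors of the polydisc are Galois conjugates of
the given projective representation.

\medskip
\noindent{\bf Proof of Theorem \ref{fact}.} Apply Lemma \ref{drift} with
$\kappa=c/4$, and let $B_j'$ be an exhaustion of $\tX$. After passing to a
subsequence, Lemma \ref{obst} applies to $B_j'$ and $\gamma_j$. Compose the
resulting function with $\gamma_j$ and divide by $a(\gamma_j)$. We obtain
positive functions $y_j$, pluriharmonic on $B_j'$, with
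\[
c\le\min_{\overline B}y_j\le2,\qquad\min_{s\overline B}y_j\le c/2 .
\]
By Harnack's theorem a subsequence converges locally uniformly to a positive
pluriharmonic function $y$ on $\tX$. The inequalities show that $y$ is not
constant.

For $\gamma\in\Gamma$ the function $e^{-y}+e^{-y\circ\gamma}$ is bounded and psh.
Parabolicity gives $\partial y\wedge\partial(y\circ\gamma)=0$. On the universal
cover $X^u$ write $e^{-y}=|g|$ with $g$ holomorphic. Then
$dg\wedge d(g\circ\gamma)=0$ for all $\gamma\in\pi_1(X)$, so $\pi_1(X)$ acts on
the Riemann surface given by Stein's theorem. This surface carries a nonconstant
bounded holomorphic function, so it is covered by the disc $\mathbb D$. Lifting,
we get a nonconstant holomorphic map
\[
p:X^u\longrightarrow\mathbb D
\]
through which $y$ factors, and which is equivariant for a representation
$\rho:\pi_1(X)\to PSL(2,\mathbb R)$.

The representation $\rho$ is Zariski dense. Otherwise a subgroup of finite index
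would fix a point of $\overline{\mathbb D}$. The pullback of the Poincar\'e form
would then be exact on a finite covering of $X$, which is impossible for a
nonzero semipositive form. Hence the image of $\rho$ is discrete or dense.

We claim that there is a fibration $f:X\to C$ such that $p$ is locally constant
along the lifts of its general fibers. If the image of $\rho$ is discrete, take
the Stein factorization of $X\to\mathbb D/{\rm im}\,\rho$.

Suppose that the image is dense. The closure of $\rho(\pi_1(\tX))$ is a normal
subgroup of $PSL(2,\mathbb R)$ preserving a nonconstant function on $\mathbb D$,
so it is trivial. Thus $\rho$ factors through $\Gamma$. By residual finiteness of
finitely generated linear groups, $\rho$ lifts to $SL(2,\mathbb R)$ on a finite
Galois covering $X'$ of $X$ which is dominated by $\tX$.

Apply the theorem of Corlette and Simpson to $X'$. In the polydisc case the map
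to the polydisc is defined on $\tX$. It has rank one because $\tX$ is parabolic,
so the image of $X'$ in the Shimura stack is a curve. In both cases $X'$ fibers
over a curve, and $\rho$ has finite image on the general fiber. By the maximum
principle $p$ is constant on the lifts of this fiber. The fibration is thus
determined by the foliation $dp=0$, and it descends to $X$. This proves the claim.

Over a small disc of regular values of $f$, the function $\varphi=e^{-y}$ is, on
each component of the preimage, the pullback of a subharmonic function with
nonzero Laplacian. By Theorem \ref{fib}, the covering of some smooth fiber
induced by $\tX$ is parabolic. The theorem of Varopoulos finishes the proof.
\hfill$\Box$

\begin{corr}\label{lowdim}
Let $F$ be a smooth projective variety of dimension one or two. Let $P$ be a
quotient of $\pi_1(F)$ with $d(P)=\dim F$ which has no infinite amenable normal
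subgroup. Then the covering of $F$ with group $P$ is not parabolic.
\end{corr}

\noindent{\bf Proof.} The group $P$ is infinite, hence nonamenable. For curves we
apply the theorem of Varopoulos. For surfaces, the general fiber of any fibration
gives a normal subgroup of $P$, and this subgroup is infinite because $d(P)=2$.
It is therefore not virtually abelian, and Theorem \ref{fact} applies.
\hfill$\Box$

\section{The Shafarevich conjecture}

Recall the defining property of the Shafarevich map attached to a quotient $Q$ of
$\pi_1(X)$ \cite{Ko}, \cite{Ca}. It is a rational fibration, and it contracts a
subvariety through a very general point exactly when the fundamental group of the
normalization of that subvariety has finite image in $Q$. The fundamental group
is generically large if $d(\pi_1(X))=\dim X$.

We will use two elementary remarks. First, the property of having no infinite
amenable normal subgroup passes to normal subgroups, because the amenable radical
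is characteristic. It also passes to overgroups of finite index. Second,
Monge-Amp\`ere measures of bounded psh functions do not charge proper analytic
subsets, so almost every point for such a measure is very general.

\begin{theo}\label{tower}
Let $\tX$ be a Galois covering of a smooth projective variety $X$, with infinite
group $\Gamma$. Suppose that there are normal subgroups
$\Gamma=N_0\supset N_1\supset\dots\supset N_r=1$ of $\Gamma$ such that, for each
$i$,
\begin{itemize}
\item[1)] $N_{i-1}/N_i$ has no infinite amenable normal subgroup;
\item[2)] $d(\Gamma/N_i)\le d(\Gamma/N_{i-1})+2$.
\end{itemize}
Then $\tX$ is hyperconvex in measure.
\end{theo}

\noindent{\bf Proof.} Put $d_i=d(\Gamma/N_i)$ and $\tX_i=\tX/N_i$. Blowing up
changes neither the groups nor the bounded psh functions. We may therefore assume
that the Shafarevich maps $X\to S_i$ are morphisms. For $d_i>0$ let $Z_i\subset X$
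be a general complete intersection of very ample divisors, of dimension $d_i$. It
is generically finite over $S_i$. By the Lefschetz theorem its preimage
$\widetilde Z_i\subset\tX_i$ is connected.

A bounded psh function $v$ on $\widetilde Z_i$ defines one on $\tX_i$ as follows.
Work over a Zariski open subset of $S_i$ on which $X\to S_i$ is smooth and
$Z_i\to S_i$ is finite and \'etale. There the components of the fibers of
$\tX_i\to S_i$ are compact. Let $v^\sharp(x)$ be the average of $v$ over the
finite set in which the component through $x$ meets $\widetilde Z_i$. This
function is bounded and psh, so it extends to $\tX_i$. The construction is
equivariant, and $(dd^cv)^{d_i}\ne0$ implies $(dd^cv^\sharp)^{d_i}\ne0$.

We show by induction that $\widetilde Z_i$ is not parabolic whenever $d_i>0$. By
the induction hypothesis and the construction above, $\tX_{i-1}$ carries a
bounded psh function $\varphi$ with $(dd^c\varphi)^{d_{i-1}}\ne0$. If $d_{i-1}=0$
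we take $\varphi=0$. Over a Zariski open subset of $S_{i-1}$, the function
$\varphi$ is locally a pullback from $S_{i-1}$. Pull it back to $\widetilde Z_i$.
If $d_i=d_{i-1}$, this pullback already has nonzero Monge-Amp\`ere measure.

Otherwise let $F$ be a very general fiber of $Z_i\to S_{i-1}$. It has dimension
one or two. By the Lefschetz theorem, $\pi_1(F)$ has the same image $P$ in
$\Gamma/N_i$ as the fundamental group of the fiber of $X\to S_{i-1}$. Thus $P$ is
normal, and $P\cap(N_{i-1}/N_i)$ has finite index in $P$. By 1), $P$ has no
infinite amenable normal subgroup. Moreover $F$ is generically finite over its
image in $S_i$, so $d(P)=\dim F$. By Corollary \ref{lowdim} the induced covering
of $F$ is not parabolic. By Theorem \ref{fib}, neither is $\widetilde Z_i$.

Since $\Gamma$ is infinite, $d_r>0$. Theorem \ref{main} gives a psh function $h$
on $\widetilde Z_r$ with $-1\le h<0$ and $h\circ\gamma\to0$ in $L^1_{loc}$. The
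function $h^\sharp$ has the same properties over a Zariski open subset of $S_r$.
By boundedness and the maximum principle it has them on all of $\tX$.
\hfill$\Box$

\begin{theo}\label{linear}
Let $X$ be a smooth projective variety of dimension $n$ with generically large
fundamental group $\Gamma$. Suppose that there is a representation
$\rho:\Gamma\to GL(r,\mathbb C)$ such that $d({\rm im}\,\rho)\ge n-2$ and
$\ker\rho$ has no infinite amenable normal subgroup. Then the universal cover
$\tX$ has a psh exhaustion in measure.
\end{theo}

\noindent{\bf Proof.} Let $N\subset\ker\rho$ be given by Theorem \ref{ekpr}, and
let $\tX/N\to Y$ be the Remmert reduction. Choose a smooth strictly psh
exhaustion $\varphi_0\ge0$ of the Stein space $Y$, and let $\varphi$ be its
pullback to $\tX$.

Let $F$ be a very general fiber of the reduction, and let $P\subset N$ be the
image of $\pi_1(F)$. Since $\rho$ is trivial on $P$, we have $\dim F\le2$. The
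group $P$ is normal in $N$, and $N$ is normal in $\ker\rho$. Hence $P$ has no
infinite amenable normal subgroup. Since $\Gamma$ is generically large,
$d(P)=\dim F$. If $\dim F>0$, Corollary \ref{lowdim} shows that the induced
covering of $F$ is not parabolic.

Choose connected open sets $B_j\Subset\tX$, $j\ge j_0$, which increase to $\tX$
and satisfy $\varphi\le j-2$ on $B_j$. Let $\Omega_j$ be the component of
$\{\varphi<j\}$ containing $B_j$. The function $\tau=-\log(j-\varphi)$ satisfies
$dd^c\tau\ge d\tau\wedge d^c\tau$. So $\Omega_j$ is admissible, with K\"ahler
form $\omega+dd^c\tau$ and exhaustion $\varrho+\tau$. It is not parabolic. If
$\dim F=0$ this is shown by the bounded function $\varphi$ itself, and otherwise
it follows from Theorem \ref{fib}.

Let $h^{(j)}$ be the extremal function of $B_j$ in $\Omega_j$. Extend it by zero
to the other components of $\{\varphi<j\}$, which are permuted by $N$. Applying
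Corollary \ref{decay} to the stabilizer of $\Omega_j$ in $N$, we get
\begin{equation}\label{alongN}
h^{(j)}\circ\nu\longrightarrow0\ \mbox{ in }L^1_{loc}(\Omega_j)
\qquad(\nu\to\infty\mbox{ in }N).
\end{equation}
Put
\[
v_j=1+\max\big(h^{(j)},\varphi-j+1\big)\ \mbox{ on }\{\varphi<j\},\qquad
v_j=\varphi-j+2\ \mbox{ on }\{\varphi>j-1\}.
\]
The two definitions agree on the overlap. Thus $v_j$ is a nonnegative psh
function on $\tX$, and it vanishes on $B_j$. The sum
\[
u=\varphi+\sum_{j\ge j_0}v_j
\]
is locally finite, hence psh.

Let $K$ be compact and let $\gamma_i\to\infty$. After passing to a subsequence,
either $\gamma_i\to\infty$ in $\Gamma/N$, or $\gamma_i=\nu_i\gamma$ with $\gamma$
fixed and $\nu_i\to\infty$ in $N$. In the first case
$\varphi\circ\gamma_i\to\infty$ uniformly on $K$. In the second case
$\gamma K\subset\Omega_j$ for all large $j$. For each such $j$ we have
$v_j\circ\gamma_i\ge1+h^{(j)}\circ\gamma_i$ on $K$, and by (\ref{alongN}) the
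right hand side tends to $1$ in measure. In both cases
$u\circ\gamma_i\to+\infty$ in measure on $K$. \hfill$\Box$

\begin{corr}
Let $X$ be a smooth projective variety whose fundamental group is generically
large and has no infinite amenable normal subgroup. Its universal cover has a psh
exhaustion in measure in each of the following cases:
\begin{itemize}
\item[1)] $\dim X=3$ and $\pi_1(X)$ has a complex linear representation with
infinite image;
\item[2)] $\dim X=4$ and $\pi_1(X)$ has a complex linear representation with
infinite image whose Shafarevich variety is not a curve.
\end{itemize}
\end{corr}

\section{Final remarks}

The bound of two in Theorems \ref{tower} and \ref{linear} enters only through
Corollary \ref{lowdim}. Theorems \ref{main} and \ref{fib} hold in every
dimension. Both restrictions would therefore be removed by a proof of the
following statement.

\begin{con}
Let $\Gamma$ be a quotient of the fundamental group of a smooth projective
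variety $X$, with $d(\Gamma)=\dim X>0$. If $\Gamma$ has no infinite amenable
normal subgroup, then the covering of $X$ with group $\Gamma$ is not parabolic.
\end{con}

We have proved it under the hypotheses of Theorem \ref{tower}, in particular in
dimension two, but not in general. On a parabolic covering the differentials of
the bounded psh functions span an invariant measurable subbundle of the cotangent
bundle, of rank less than the dimension. For surfaces, Lemma \ref{obst} leads to
a holomorphic first integral of the corresponding foliation. We do not know a
substitute for that lemma in higher dimensions.

\end{document}
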